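# Isovariant Poincaré spaces for arbitrary finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group. We prove that a $G$-Poincaré space satisfying a gap hypothesis can be stratified by orbit types in the manner of a closed $G$-manifold, and that the space of such stratifications is highly connected. This was previously known for semifree actions. We deduce that a compact $G$-space satisfies genuine equivariant Poincaré duality if and only if its product with a large representation sphere admits such a stratification. The main tool is an embedding theorem for compact $\infty$-categories, in which the classifying system of Bianchi–Hilman–Kirstein–Kremer replaces the normal fibration.

## 1. Introduction

A closed smooth manifold with an action of a finite group $G$ has two homotopical shadows. The first is its $G$-homotopy type, which satisfies duality with coefficients in genuine $G$-spectra. This is axiomatised by the *$G$-Poincaré spaces* of [CW, HKK]. The second also remembers the orbit type strata, the links between them, and the duality which these enjoy. Surgery theory takes the second as its input [BQ, Wei], whereas homotopy theory and group theory tend to produce the first. One therefore wants to know whether a $G$-Poincaré space can be stratified, and in how many ways.

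Bianchi, Hilman, Kirstein and Kremer list such *isovariant structures* among the purposes of their theory of Poincaré $\infty$-categories [BHKK]. Kirstein and Kremer [KK] proved existence and uniqueness under a gap hypothesis for semifree actions of periodic groups. In this article we treat all finite groups, with no restriction on the isotropy.

### 1.1. Motivation

Three considerations explain the problem and our approach to it.

1. In the Nielsen realisation problem, and in the search for manifold models of classifying spaces for proper actions, one starts from a $G$-homotopy type. Before surgery can begin, one has to remove a neighbourhood of the singular set and obtain a Poincaré pair. See [Lüc, DL] for isolated singularities and [Kre] for groups of prime order.
2. The singular set of a semifree action is a Poincaré space, and its neighbourhood is described by one spherical fibration. Already for $G=C_2\times C_2$ the singular set is typically a union of three intersecting fixed sets. It has no duality and no normal spherical fibration. Its neighbourhood consists of iterated links which have to be chosen coherently.
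3. By [BHKK], every compact $\infty$-category has a *classifying system*, whether or not it satisfies duality. We show that the classifying system of the stratified singular set determines the stable homotopy types of all its links at once. The missing stratum can then be obtained by a single desuspension.

### 1.2. Summary of the results

An *isovariant $G$-space* is an $\infty$-category $\mathcal X$ with a conservative functor to the orbit category of $G$. The example to keep in mind is the entrance path category of the orbit space of a $G$-manifold. It has fixed point categories $\mathcal X^H$, whose realisations form its underlying $G$-space.

We call $\mathcal X$ an *isovariant Poincaré space* if it is compact, each $\mathcal X^H$ is a Poincaré $\infty$-category, and all links are spheres (Definition 5.1.2). This definition does not mention equivariant spectra. We write $\mathrm{Isov}(X)$ for the space of isovariant Poincaré spaces with underlying $G$-space $X$.

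A component of $X^H$ is *redundant* if a larger subgroup acts trivially on it, in the sense of Definition 6.1.1. For a manifold this means that $H$ is not the generic isotropy group of the component.

**Theorem A** (Proved in §6.2). *Let $G$ be a finite group, $X$ a $G$-Poincaré space and $m\ge -1$. Suppose that*
$$\dim B\ \ge\ \dim A+3\qquad\text{and}\qquad \dim B\ \ge\ 2\dim A+3+m$$
*whenever $H<K$ and $A$ is a component of $X^K$ lying over a nonredundant component $B$ of $X^H$. Then $\mathrm{Isov}(X)$ is $m$-connected.*

The case $m=-1$ gives existence and the case $m=0$ gives uniqueness. The strata so obtained are Poincaré pairs, as are their quotients by the Weyl groups (Proposition 4.2.2). The theorem also gives a version in families of the Browder–Straus theorem on isovariant equivalences (Corollary 6.2.1).

The gap hypothesis can always be achieved by stabilisation. This yields an unconditional comparison of the two notions of duality. Let $\bar\rho$ be the reduced regular real representation of $G$.

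**Theorem B** (Proved in §6.2). *A compact $G$-space $X$ is $G$-Poincaré if and only if $X\times S^{n\bar\rho}$ underlies an isovariant Poincaré space for some $n$. In this case, let $D$ bound the dimensions of all fixed sets of $X$. Then $\mathrm{Isov}(X\times S^{n\bar\rho})$ is $(n-2D-3)$-connected for all $n\ge 2D+3$.*

Both results rest on an embedding theorem, which we state here without its group action.

**Theorem C** (Full version in Theorem 4.4.1). *Let $\mathcal Z\to B$ be a functor from a compact $\infty$-category of homotopy dimension at most $k$ to a connected Poincaré space of dimension $d\ge\max(k+3,\,2k+2)$. Then one can attach an open stratum to $\mathcal Z$, with simply connected links, to obtain a compact Poincaré $\infty$-category with realisation $B$. The space of ways of doing so is $(d-2k-3)$-connected.*

These ranges are one dimension short of what general position suggests for manifolds, and we do not claim that they are optimal.

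### 1.3. Historical remarks

Stratified Poincaré objects go back to Browder–Quinn [BQ] and Weinberger [Wei]. The stable notion is due to Costenoble–Waner [CW], and was recast by Hilman–Kirstein–Kremer [HKK] using Cnossen's twisted ambidexterity [Cno]. Straus and Browder showed that, under a gap hypothesis, equivariant homotopy equivalences of closed $G$-manifolds can be made isovariant; see Schultz [Sch] for an account. A model for isovariant homotopy theory in terms of links was given by Yeakel [Yea]. Describing stratified homotopy types by conservative functors is standard, see for instance [HPT].

The closest earlier work is [KK], to which we owe the formulation of the problem in terms of the connectivity of $\mathrm{Isov}(X)$. The proof there destabilises a normal spherical fibration and applies Klein's embedding theorem. We do not use that theorem, but the idea of building a complement by fibrewise desuspension is Klein's [Kle]. Our linear problem is akin to the intersection theory of Klein–Williams [KW]. The cell attaching arguments in §4.3 follow Wall [Wal].

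### 1.4. Overview

After the recollections in §2, Part I develops duality for compact $\infty$-categories (§3) and proves the embedding theorem (§4). Part II introduces isovariant Poincaré spaces (§5) and constructs them one orbit type at a time (§6).

## 2. Preliminaries

In this section we fix notation and state the results that we take from the literature.

### 2.1. Summary of notations

1. We write $\mathrm{Spc}$, $\mathrm{Sp}$ and $\mathrm{Cat}$ for spaces, spectra and small $\infty$-categories, and $\hom$ for mapping spectra. The realisation of $\mathcal Y$ is $|\mathcal Y|$.
2. $\mathrm{Sp}^{\mathcal Y}$ denotes covariant functors, with the pointwise tensor product and unit $\mathbb 1$. Restriction along $f$ is $f^*$, and its left adjoint is $f_!$. For invertible $T$ there is a projection formula $f_!(A\otimes f^*T)\simeq f_!A\otimes T$.
3. A space is $(-1)$-connected if it is nonempty. A map is $m$-connected if its fibres are $(m-1)$-connected. A diagram of spectra is $n$-connective if its homotopy groups vanish below degree $n$.
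4. For a space $\Lambda$ we put $\mathrm{Th}(\Lambda)=\mathrm{cofib}(\Sigma^\infty_+\Lambda\to\mathbb S)$, and we use the same notation for diagrams.
5. $\mathcal O_G$ is the orbit category, $e$ is the trivial subgroup, and $H<K$ denotes proper inclusion.

### 2.2. Recollections

**(Compactness)** The compact $\infty$-categories are generated by $[0]$ and $[1]$ under finite colimits and retracts. A full subcategory is *right closed* if it contains the target of every morphism whose source it contains. Right closed subcategories of compact $\infty$-categories are compact. The union of two right closed subcategories is their pushout over their intersection [BHKK, §§4.1–4.2].

**(Correspondences)** An $\infty$-category over $[1]$ with fibres $\mathcal A$ and $\mathcal B$ is the same as a functor $\mathcal A^{\mathrm{op}}\times\mathcal B\to\mathrm{Spc}$, recording the mapping spaces. A functor over $[1]$ is the same as a pair of functors on the fibres together with a map of these correspondences [Ste].

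**(Classifying systems)** Let $\mathcal Y$ be compact. By [BHKK, Theorem A and §4.2], the limit of a presheaf of spectra $F$ is the coend $F\otimes_{\mathcal Y}\omega_{\mathcal Y}$, where the *classifying system* $\omega_{\mathcal Y}\in\mathrm{Sp}^{\mathcal Y}$ is
$$\omega_{\mathcal Y}(y)=\lim\Sigma^\infty_+\mathrm{Map}(-,y).$$
For a functor $f\colon\mathcal Z\to\mathcal Y$ of compact $\infty$-categories, the transformation $\lim\to\lim f^*$ is classified by a map
$$\kappa_f\colon\omega_{\mathcal Y}\to f_!\omega_{\mathcal Z},$$
which we call the *collapse map*. Collapse maps are compatible with composition.

One calls $\mathcal Y$ *Poincaré* if $\omega_{\mathcal Y}$ inverts all morphisms and has invertible values. A component on which its values are $\mathbb S^{-d}$ has *dimension* $d$. All Poincaré spaces in this article are compact.

**(Genuine coefficients)** Let $W$ be a finite group. A *$W$-category* $\underline{\mathcal Y}$ is a functor $\mathcal O_W^{\mathrm{op}}\to\mathrm{Cat}$, with values $\mathcal Y^K$. The compact ones are generated by the $W/K\times[n]$ under finite colimits and retracts.

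Let $\mathrm{Sp}_W^{\underline{\mathcal Y}}$ be the $\infty$-category of $W$-functors from $\underline{\mathcal Y}$ to genuine spectra. It is stable, presentably symmetric monoidal, and tensored over genuine $W$-spectra. Restriction functors preserve colimits and have left adjoints. The geometric fixed point functors
$$\Phi^K\colon \mathrm{Sp}_W^{\underline{\mathcal Y}}\to\mathrm{Sp}^{\mathcal Y^K}$$
are symmetric monoidal and jointly conservative, and they commute with colimits, $f^*$ and $f_!$. The functor $\Phi^e$ refines to $\mathrm{Sp}^{(\mathcal Y^e)_{hW}}$, and $\hom(\mathbb 1,W_+\otimes A)\simeq\lim\Phi^eA$. See [Cno, HKK].

**(Genuine classifying systems)** Orbits are twisted ambidextrous with classifying system $\mathbb 1$, by the Wirthmüller isomorphism. Hence [BHKK], applied to the topos of $W$-spaces, provides classifying systems and collapse maps for all compact $W$-categories. By the basechange results of [BHKK, §§3.1, 4.2], these are compatible with restriction to subgroups and with inflation from the trivial group. By the same results, $\Phi^K$ takes them to the classifying systems and collapse maps of the $K$-fixed categories.

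A compact $W$-space $Y$ is *$W$-Poincaré* if $\omega_Y$ is invertible. We use the following facts from [HKK]:

- Closed smooth $W$-manifolds are $W$-Poincaré.
- The property passes to subgroups, and to fixed sets with their Weyl group actions.
- There is an equivalence $\omega_{Y\times Y'}\simeq\omega_Y\boxtimes\omega_{Y'}$.

**Lemma 2.2.1.** *If $\underline{\mathcal Y}$ is a compact $W$-category, then $\mathbb 1$ and $\omega_{\underline{\mathcal Y}}$ are compact objects of $\mathrm{Sp}_W^{\underline{\mathcal Y}}$.*

*Proof.* Left Kan extensions preserve compact objects. For $W/K\times[n]$, the two objects are the left Kan extensions of the sphere from $W/K\times\{0\}$ and $W/K\times\{n\}$. For a pushout of $W$-categories, they are respectively the pushout and the pullback of the left Kan extensions of the corresponding objects on the three pieces. For a retract, they are retracts of the left Kan extensions along the retraction. ∎

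# Part I. Foundations

## 3. Duality for compact $\infty$-categories

The classifying system represents cohomology. We first observe that it also corepresents homology, and use this to compute links. We then introduce the dimension which enters our estimates. All $\infty$-categories in this section are compact.

### 3.1. Collapse maps and links

**Lemma 3.1.1.** *There is an equivalence $\hom(\omega_{\mathcal Y},A)\simeq\operatorname{colim}_{\mathcal Y}A$, natural in $A\in\mathrm{Sp}^{\mathcal Y}$. For $f\colon\mathcal Z\to\mathcal Y$, it identifies precomposition by $\kappa_f$ with the canonical map $\operatorname{colim}f^*A\to\operatorname{colim}A$. In particular, for $A\in\mathrm{Sp}^{\mathcal Z}$ the following map is an equivalence:*
$$\hom(\omega_{\mathcal Z},A)\to\hom(\omega_{\mathcal Y},f_!A),\qquad\theta\mapsto f_!\theta\circ\kappa_f.\tag{1}$$

*Proof.* For a compact presheaf $F$ put $F^\vee(y)=\hom(F,\Sigma^\infty_+\mathrm{Map}(-,y))$. This construction takes representables to corepresentables. The exact functors $F\mapsto\hom(F^\vee,A)$ and $F\mapsto F\otimes_{\mathcal Y}A$ both restrict to $A$ along the Yoneda embedding, so they agree on compact presheaves.

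The constant presheaf is compact and $\mathbb 1^\vee=\omega_{\mathcal Y}$, which gives the first claim. The second follows because $\kappa_f$ is the dual of the counit $f_!\mathbb 1\to\mathbb 1$ of presheaves. Finally, (1) is identified with the composite $\operatorname{colim}A\to\operatorname{colim}f^*f_!A\to\operatorname{colim}f_!A$, which is an equivalence. ∎

Let $j\colon\mathcal Z\subseteq\mathcal Y$ be right closed, with complement $v\colon\mathcal U\subseteq\mathcal Y$. Then $j_!$ is extension by zero. It has a left adjoint $j^\flat$, determined by the cofibre sequences
$$v_!v^*A\to A\to j_!j^\flat A.$$
The *link* of $\mathcal Z$ at $s\in\mathcal Z$ is $\lambda(s)=|\mathcal U_{/s}|$. Since $(v_!\mathbb 1)(s)=\Sigma^\infty_+\lambda(s)$, we have $j^\flat\mathbb 1\simeq\mathrm{Th}(\lambda)$.

**Lemma 3.1.2.**

1. *For $r\colon\mathcal Y\to|\mathcal Y|$, the map $\kappa_r$ is an equivalence.*
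2. *The map $\kappa_j$ induces an equivalence $j^\flat\omega_{\mathcal Y}\simeq\omega_{\mathcal Z}$.*
3. *If $\mathcal Y$ is Poincaré, then $\mathrm{Th}(\lambda)\otimes j^*\omega_{\mathcal Y}\simeq\omega_{\mathcal Z}$.*

*Proof.* The first claim follows from Lemma 3.1.1, since $r$ is final. The second follows from (1), since $j_!$ is fully faithful. The third follows from the second and the projection formula. ∎

Part (3) says that the links of $\mathcal Z$ in a Poincaré $\infty$-category are stably determined by $\mathcal Z$ and the ambient dualising system. In §4 we reverse this observation.

### 3.2. Homotopy dimension

**Definition 3.2.1.** We write $\operatorname{hdim}\mathcal Y\le n$ if limits over both $\mathcal Y$ and $\mathcal Y^{\mathrm{op}}$ take connective diagrams to $(-n)$-connective spectra.

**Lemma 3.2.2.**

1. *If $\operatorname{hdim}\mathcal Y\le n$, then $\omega_{\mathcal Y}$ is $(-n)$-connective.*
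2. *If $\mathcal Y$ is Poincaré of dimension $d$, then $\operatorname{hdim}\mathcal Y\le d$.*
3. *If $\operatorname{hdim}\mathcal Y_1,\operatorname{hdim}\mathcal Y_2\le n$ and $\operatorname{hdim}\mathcal Y_0\le n-1$, then $\operatorname{hdim}(\mathcal Y_1\sqcup_{\mathcal Y_0}\mathcal Y_2)\le n$.*

*Proof.* The first claim is immediate from the formula for $\omega_{\mathcal Y}$, and the third is the Mayer–Vietoris sequence. For the second, a presheaf $F$ has limit $F\otimes_{\mathcal Y}\omega_{\mathcal Y}$. A covariant functor $A$ has limit
$$\hom(\omega_{\mathcal Y},\omega_{\mathcal Y}\otimes A)\simeq\operatorname{colim}(\omega_{\mathcal Y}\otimes A).$$
Both are $(-d)$-connective if $F$ and $A$ are connective. ∎

## 4. Poincaré complements

The aim of this section is to prove Theorem C equivariantly. We encode an open stratum and all its links in one space-valued functor. We then express the Poincaré condition in terms of its suspension spectrum, and study the problem of desuspending.

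### 4.1. Attaching an open stratum

**Construction 4.1.1.** A functor $\mathcal Z^\triangleright\to\mathrm{Spc}$ is a pair $(L,C)$, where $L\colon\mathcal Z\to\mathrm{Spc}$ is a functor and $C$ is a space under $\operatorname{colim}L$. The fibres of the maps $L(s)\to C$ define a correspondence, and hence an $\infty$-category $C\cup_L\mathcal Z$. It contains $\mathcal Z$ as a right closed subcategory, with complement $C$ and links $L$.

Extending a functor $\mathcal Z\to\mathcal D$ over $C\cup_L\mathcal Z$ is the same as giving a map
$$(L,C)\to\big((\mathcal D_{/-})^\simeq,\mathcal D^\simeq\big).$$
The target commutes with filtered colimits in $\mathcal D$. So $C\cup_L\mathcal Z$ is compact if $\mathcal Z$ and $(L,C)$ are. Taking $\mathcal D$ to be a space gives
$$|C\cup_L\mathcal Z|\simeq C\sqcup_{\operatorname{colim}L}|\mathcal Z|.\tag{2}$$

Now let $i\colon\mathcal Z\to B$ be a functor to a space, and form the cylinder
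$$\mathcal K=(\mathcal Z\times[1])\sqcup_{\mathcal Z\times\{1\}}B,\qquad \iota\colon\mathcal Z\times\{0\}\to\mathcal K.$$
A functor $E\colon\mathcal K\to\mathrm{Spc}$ is the same as a pair $(L,C)$ over $(*,B)$. Its value at $b\in B$ is the fibre $C_b$. Equivalently, it is an $\infty$-category $\mathcal Y_E=C\cup_L\mathcal Z$ with an extension $r\colon\mathcal Y_E\to B$ of $i$.

Likewise, an object of $\mathrm{Sp}^{\mathcal K}$ is a triple $(A_{\mathcal Z},A_B,A_{\mathcal Z}\to i^*A_B)$. In these terms $\iota_!A=(A,i_!A,\text{unit})$.

**Definition 4.1.2.** Let a finite group $W$ act on a functor $i\colon\mathcal Z\to B$ from a compact $\infty$-category to a Poincaré space. A *Poincaré complement* is a compact object $E\in\mathrm{Fun}(\mathcal K_{hW},\mathrm{Spc})$ such that:

- the links $L(s)$ are simply connected;
- $|\mathcal Y_E|\to B$ is an equivalence;
- $\mathcal Y_E$ is Poincaré.

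Here $\mathcal Y_E$ is formed from the restriction of $E$ to $\mathcal K$, which is again compact. Compactness over $\mathcal K_{hW}$ is the homotopical form of the requirement that $W$ act freely on a compact stratum.

### 4.2. The recognition principle

**Proposition 4.2.1** (Recognition principle). *A compact functor $E$ is a Poincaré complement if and only if the following hold.*

- (a) *All values of $E$ are simply connected.*
- (b) *The counit $\iota_!\mathrm{Th}(L)\to\mathrm{Th}(E)$ is an equivalence.*
- (c) *Let $u\colon\mathbb 1\to i_!\mathrm{Th}(L)$ be the restriction to $B$ of the resulting map $\mathbb 1\to\iota_!\mathrm{Th}(L)$. Under (1), the map $u\otimes\omega_B$ corresponds to an equivalence $\theta\colon\omega_{\mathcal Z}\to\mathrm{Th}(L)\otimes i^*\omega_B$.*

*Proof.* We may assume that $L$ has simply connected values. Write $\mathcal Y=\mathcal Y_E$. By (2), the fibre of $|\mathcal Y|\to B$ over $b$ is the pushout of
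$$(i_!*)(b)\leftarrow(i_!L)(b)\to C_b.$$
The left map is $2$-connected, so the map from $C_b$ to this fibre is $2$-connected too. The fibre is therefore contractible exactly when it is acyclic and $C_b$ is simply connected. Acyclicity of all fibres is condition (b). Thus $|\mathcal Y|\simeq B$ if and only if (a) and (b) hold, which we now assume.

Let $\eta\colon\omega_{\mathcal Y}\to r^*\omega_B$ be adjoint to $\kappa_r^{-1}$. The functor $r^*$ is fully faithful, and its image consists of the functors inverting all morphisms. Hence $r_!\eta$ is an equivalence, and $\mathcal Y$ is Poincaré if and only if $\eta$ is an equivalence.

By Lemma 3.1.2(2) we have a commutative square
$$\begin{array}{ccc}
\omega_{\mathcal Y}&\xrightarrow{\ \eta\ }&r^*\omega_B\\
{\scriptstyle\kappa_j}\downarrow\ \ &&\downarrow\\
j_!\omega_{\mathcal Z}&\xrightarrow{\ j_!j^\flat\eta\ }&j_!(\mathrm{Th}(L)\otimes i^*\omega_B).
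\end{array}$$
Applying $r_!$ to the cofibre sequence $v_!\mathbb 1\to\mathbb 1\to j_!\mathrm{Th}(L)$ gives the cofibre sequence defining $u$. Applying $r_!$ to the square and precomposing with $\kappa_r$ therefore gives $u\otimes\omega_B\simeq i_!(j^\flat\eta)\circ\kappa_i$. So $\theta\simeq j^\flat\eta$, and (c) holds if $\mathcal Y$ is Poincaré.

Conversely, assume (c) and put $F=\mathrm{fib}(\eta)$. Then $j^\flat F=0$, so $F\simeq v_!v^*F$. Since also $r_!F=0$, the colimit of $v^*F$ over each $C_b$ vanishes. Classifying systems are compact, so $F$ is bounded below. As $C_b$ is simply connected, a lowest nonzero homotopy group of $v^*F$ on $C_b$ would survive in the colimit. Hence $F=0$. ∎

The next result is not needed for the main theorems. It shows that a Poincaré complement provides the data used in surgery.

**Proposition 4.2.2.** *For a Poincaré complement, put $N=|\mathcal Z|$ and $\partial=\operatorname{colim}L$. Then $(N,\partial)$, $(C,\partial)$ and $(C_{hW},\partial_{hW})$ are Poincaré pairs of compact spaces, and $B\simeq N\sqcup_\partial C$.*

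*Proof.* All these spaces are compact, since $\mathcal Z$ and $E$ are. The map $\theta$ corresponds under Lemma 3.1.1 to the image of the fundamental class of $B$ in the homology of $(N,\partial)$. Tensoring $\theta$ with a local system on $N$, or mapping it into one, gives the two cap products with this class. Both are therefore isomorphisms.

By the five lemma, $\partial$ satisfies duality for local systems of abelian groups pulled back from $N$, and $(C,\partial)$ does so for those pulled back from $B$. All local systems arise in this way, since $\partial\to N$ and $C\to B$ are $2$-connected. So the first two pairs are Poincaré by [BHKK, Theorem C]. The third is finitely covered by the second, and is Poincaré by [BHKK, Theorem E]. ∎

### 4.3. The desuspension principle

Let $\mathcal J$ be a small $\infty$-category. A *complex* is a functor $\mathcal J\to\mathrm{Spc}$ built from cells $\mathrm{Map}(x,-)\times D^j$. A functor is *almost finite* if, for each $j$, it receives a $j$-connected map from a finite complex.

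Almost finite functors are closed under finite colimits. By passing to skeleta, they are closed under colimits indexed by simplicial sets with finite skeleta. This includes retracts, and homotopy orbits by finite groups. In particular, if $W$ acts on a compact $\mathcal K$, then the terminal functor on $\mathcal K_{hW}$ is almost finite. Indeed, it is the homotopy orbits of the compact functor induced from the terminal functor on $\mathcal K$.

For a map $P\to\mathbb 1$ in $\mathrm{Sp}^{\mathcal J}$, let $\mathrm{Des}(P)$ be the space of functors $E\colon\mathcal J\to\mathrm{Spc}$ with simply connected values, equipped with an equivalence $\Sigma^\infty_+E\simeq P$ over $\mathbb 1$.

**Proposition 4.3.1** (Desuspension principle). *Suppose that the terminal functor on $\mathcal J$ is almost finite, and let $3\le n\le 2q-2$. Let $P\to\mathbb 1$ have $q$-connective cofibre. Assume that $P$ is compact and that $\hom(P,A)$ is $(-n)$-connective for all connective $A$. Then $\mathrm{Des}(P)$ is $(2q-3-n)$-connected, and every $E$ in it is compact.*

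*Proof.* The functor $\Sigma^\infty_+$, taking values in objects over $\mathbb 1$, has a right adjoint $R$. The value $RP$ is the fibre of $\Omega^\infty P\to\Omega^\infty\mathbb 1$ over $1$. By Freudenthal's theorem, if $E$ has $(a-1)$-connected values, then $E\to R\Sigma^\infty_+E$ is $(2a-1)$-connected. The values of $RP$ are $(q-2)$-connected, and $q\ge3$.

*Existence.* We construct $j$-dimensional complexes $E_j\to RP$, with simply connected values, such that
$$F_j=\mathrm{fib}(\Sigma^\infty_+E_j\to P)$$
is $j$-connective. Start with a $2$-skeleton $E_2$ of $RP$.

Given $E_j$ with $2\le j\le n-1$, the Hurewicz theorem shows that its values are $(a-1)$-connected for $a=\min(j,q-1)$. Since $j\le 2a-1$, every element of $\pi_jF_j$ lifts to $\pi_j$ of a fibre of $E_j\to RP$. We may therefore attach $(j+1)$-cells to $E_j$ over $RP$ so as to kill any chosen elements of $\pi_jF_j$. For $j<n-1$ we kill a generating set and obtain $E_{j+1}$.

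Now put $F=\Sigma^{1-n}F_{n-1}$. It is connective, and $\hom(F,A)$ is connective for connective $A$ by the hypothesis on $P$. So any $\pi_0$-surjection onto $F$ from a sum of corepresentables splits. By the Eilenberg swindle, $F$ becomes a sum of corepresentables after adding a suitable such sum. We realise this addition by attaching trivial $(n-1)$-cells to $E_{n-1}$. Attaching $n$-cells along a basis then makes the fibre vanish, and gives a point of $\mathrm{Des}(P)$.

*Obstruction theory.* Let $E\in\mathrm{Des}(P)$ and let $Y\to Y'$ be an $a$-connected map of functors, with $a\ge2$. We claim that
$$\mathrm{Map}(E,Y)\to\mathrm{Map}(E,Y')\ \text{ is $(a-n)$-connected.}\tag{3}$$
Pull back along a map $E\to Y'$ and take the relative Postnikov tower. Its layers are twisted Eilenberg–Mac Lane fibrations in degrees $j\ge a$ [Lur, §7.2.2]. Their coefficient systems $A_j$ are pulled back from $\mathcal J$, because $E$ has simply connected values. The obstruction to lifting through the $j$th layer lies in $\pi_{-1}\hom(P,\Sigma^jA_j)$. If it vanishes, the space of lifts is $\Omega^\infty\hom(P,\Sigma^jA_j)$. This spectrum is $(j-n)$-connective, which proves (3).

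*Connectivity.* Let $E,E'\in\mathrm{Des}(P)$. Their values are $(q-2)$-connected, so $E'\to RP$ is $(2q-3)$-connected. By Whitehead's theorem, every map $E\to E'$ over $RP$ is an equivalence. The space of paths from $E$ to $E'$ is thus a fibre of $\mathrm{Map}(E,E')\to\mathrm{Map}(E,RP)$. It is $(2q-4-n)$-connected by (3), as required.

*Compactness.* Choose a finite $2$-dimensional complex $E'$ with simply connected values. It admits a map to $E$, since $E\to *$ is $2$-connected. The fibre of $\Sigma^\infty_+E'\to P$ is compact, so its lowest homotopy group is finitely generated. By the relative Hurewicz theorem, we can raise the connectivity of $E'\to E$ by attaching finitely many cells of dimension at least $2$. After finitely many steps the map is $n$-connected. It then has a section by (3), so $E$ is compact. ∎

### 4.4. The complement theorem

**Theorem 4.4.1.** *Let $W$ be a finite group and let $i\colon\underline{\mathcal Z}\to\underline B$ be a $W$-functor from a compact $W$-category to a $W$-Poincaré space. Write $\mathcal Z=\mathcal Z^e$ and $B=B^e$. Assume that:*

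1. *for every $K\ne e$, the $\infty$-category $\mathcal Z^K$ is Poincaré and $|\mathcal Z^K|\to B^K$ is an equivalence;*
2. *$B$ is connected of dimension $d$ and $\operatorname{hdim}\mathcal Z\le k$, where $k\ge0$ and $d\ge\max(k+3,\,2k+2)$.*

*Then the space of Poincaré complements of $i\colon\mathcal Z\to B$ is $(d-2k-3)$-connected.*

*Proof. Step 1: the linear problem.* Let $\mathscr L$ be the space of pairs consisting of an object $T\in\mathrm{Sp}^{\mathcal Z_{hW}}$ and an equivariant map $\mathbb 1\to\iota_!T$, subject to condition (c) of Proposition 4.2.1 with $T$ in place of $\mathrm{Th}(L)$. The functor $\iota_!$ is fully faithful. So, by that proposition, $E\mapsto(\mathbb 1\to\mathrm{Th}(E))$ maps the space of Poincaré complements to $\mathscr L$.

A map $\mathbb 1\to\iota_!T$ consists of a map $u\colon\mathbb 1\to i_!T$ and a lift of $i^*u$ along $T\to i^*i_!T$. Nonequivariantly, the equivalence (1) shows that the pairs $(T,u)$ satisfying (c) form a contractible space, containing
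$$\Theta=\omega_{\mathcal Z}\otimes i^*\omega_B^{-1},\qquad u=\kappa_i\otimes\omega_B^{-1}.$$
Its homotopy fixed points are then contractible as well. Putting
$$Q=\mathrm{cofib}(\Theta\to i^*i_!\Theta),$$
we conclude that $\mathscr L$ is the space of equivariant nullhomotopies of $\mathbb 1\xrightarrow{i^*u}i^*i_!\Theta\to Q$.

Set $q=d-k$. By Lemma 3.2.2(1), the objects $\Theta$, $\iota_!\Theta$ and $Q$ are $q$-connective. Hence $\lim_{\mathcal Z}Q$ is $(d-2k)$-connective. This alone gives no bound on its homotopy fixed points, and here genuine duality enters.

*Step 2: a genuine solution.* Since $\omega_{\underline B}$ is invertible, the same formulae define genuine objects $\underline\Theta$ and $\underline Q$ and a genuine map $\underline u$. Applying $\Phi^e$ recovers $\Theta$, $Q$ and $u$.

Let $K\neq e$. By (1) of the hypotheses, $\Phi^K\underline\Theta$ inverts all morphisms and $\mathcal Z^K\to B^K$ is a realisation. So $\Phi^K\underline Q=0$. Moreover $\Phi^K\underline u$ is an equivalence, by Lemma 3.1.2(1).

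It follows that $\underline Q\simeq EW_+\otimes\underline Q$. Filter $EW$ by skeleta. Since $\mathbb 1$ is compact, $\hom(\mathbb 1,\underline Q)$ is built from nonnegative suspensions of
$$\hom(\mathbb 1,W_+\otimes\underline Q)\simeq\lim\nolimits_{\mathcal Z}Q.$$
Thus $\pi_0\hom(\mathbb 1,\underline Q)=0$, and $i^*\underline u$ lifts to $\underline\Theta$. We obtain a map $\mathbb 1\to\iota_!\underline\Theta$ on the cylinder $\underline{\mathcal K}$ of $\underline{\mathcal Z}\to\underline B$. It is an equivalence on $\Phi^K$ for all $K\ne e$.

The fibre $\underline P$ of this map is compact by Lemma 2.2.1, and satisfies $\underline P\simeq EW_+\otimes\underline P$. It is therefore a retract of $EW^{(t)}_+\otimes\underline P$ for some finite skeleton $EW^{(t)}$. Applying $\Phi^e$, we get a point of $\mathscr L$ whose fibre $P=\mathrm{fib}(\mathbb 1\to\iota_!\Theta)$ has the following property:
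$$P\in\mathrm{Sp}^{\mathcal K_{hW}}\text{ lies in the thick subcategory generated by }W_+\otimes P.\tag{4}$$
The restriction of $P$ to $\mathcal K$ is compact, and $W_+\otimes P$ is induced from it. So $P$ is compact in $\mathrm{Sp}^{\mathcal K_{hW}}$.

*Step 3: two estimates.* Suppose that a spectrum $M$ with $W$-action lies in the thick subcategory generated by the induced ones. Then the norm $M_{hW}\to M^{hW}$ is an equivalence, so $M^{hW}$ is at least as connective as $M$.

We have $Q\simeq\Sigma\,\mathrm{cofib}(P_{\mathcal Z}\to i^*P_B)$. By (4), the preceding remark applies to $M=\lim_{\mathcal Z}Q$. Hence
$$\mathscr L\simeq\Omega^{\infty+1}\big((\lim\nolimits_{\mathcal Z}Q)^{hW}\big)\quad\text{is $(d-2k-2)$-connected.}$$
In particular, $\mathscr L$ is connected.

Next let $A\in\mathrm{Sp}^{\mathcal K_{hW}}$ be connective. Nonequivariantly there is a cofibre sequence
$$\hom(\iota_!\Theta,A)\to\lim\nolimits_{\mathcal K}A\to\hom(P,A).$$
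The first term is $\operatorname{colim}_{\mathcal Z}(A_{\mathcal Z}\otimes i^*\omega_B)$ by Lemma 3.1.1, so it is $(-d)$-connective. The second is $(-d)$-connective by Lemma 3.2.2(2) and (3). Hence so is the third. By (4), the same holds for its homotopy fixed points, which form the mapping spectrum in $\mathrm{Sp}^{\mathcal K_{hW}}$.

*Step 4: desuspension.* Proposition 4.3.1 now applies with $\mathcal J=\mathcal K_{hW}$ and $n=d$, since $3\le d\le 2q-2$. Thus $\mathrm{Des}(P)$ is $(d-2k-3)$-connected and consists of compact functors. By Proposition 4.2.1, it is exactly the fibre of the map from Poincaré complements to $\mathscr L$. As $\mathscr L$ is $(d-2k-2)$-connected, the theorem follows. ∎

# Part II. Applications

## 5. Isovariant Poincaré spaces

We now fix a finite group $G$ and write $\mathcal O=\mathcal O_G$. In this section we define isovariant Poincaré spaces and show that they satisfy genuine duality.

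### 5.1. Definitions and examples

**Definition 5.1.1.** An *isovariant $G$-space* is a small $\infty$-category $\mathcal X$ with a conservative functor $p\colon\mathcal X\to\mathcal O$. Its *fixed point categories*
$$\mathcal X^H=\mathcal X\times_{\mathcal O}\mathcal O_{(G/H)/}$$
form a $G$-category $\underline{\mathcal X}$. Its *underlying $G$-space* is $|\underline{\mathcal X}|\simeq\operatorname{colim}_{\mathcal X}p$.

An object of $\mathcal X^e$ is an object of $\mathcal X$ together with a point of its orbit, so it has an isotropy group. Morphisms enlarge isotropy groups, and are invertible exactly when they preserve them. The category $\mathcal X^H$ is the right closed subcategory of $\mathcal X^e$ on the objects whose isotropy group contains $H$.

If $x$ has isotropy group $K$, its *link* is the $K$-space $\lambda_x$ with fixed points
$$\lambda_x^H=\big|(\mathcal X^H\smallsetminus\mathcal X^K)_{/x}\big|,\qquad H\le K.$$

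The functor $\mathcal X\mapsto\underline{\mathcal X}$ on $\mathrm{Cat}_{/\mathcal O}$ preserves colimits, being levelwise a pullback along a left fibration. It takes $[0]\to\mathcal O$ to an orbit, and $[1]\to\mathcal O$ to the cylinder of a map of orbits. So $\underline{\mathcal X}$, its realisation and all $\mathcal X^H$ are compact if $\mathcal X$ is.

**Definition 5.1.2.** An *isovariant Poincaré space* is an isovariant $G$-space $\mathcal X$ which is compact as an $\infty$-category and satisfies the following conditions for all subgroups $H$.

- (P1) The $\infty$-category $\mathcal X^H$ is Poincaré.
- (P2) For every $x\in\mathcal X^H$, the space $\lambda_x^H$ is a sphere, possibly the empty one.

For a $G$-space $X$, we let $\mathrm{Isov}(X)$ be the space of such $\mathcal X\to\mathcal O$ equipped with an equivalence $|\underline{\mathcal X}|\simeq X$.

**Example 5.1.3.** Let $M$ be a closed smooth $G$-manifold, with an equivariant triangulation [Ill]. Order the simplices of $M/G$ by reverse inclusion, and send each to the orbit of simplices above it. Inverting the morphisms which preserve the orbit type gives the entrance path category of $M/G$; compare [HPT].

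This is an isovariant Poincaré space. Its fixed point categories are localisations of the posets of dual cells of the manifolds $M^H$. They are Poincaré by [BHKK, Theorem D] and the localisation principle of [BHKK, §4.4]. The link $\lambda_x$ is the unit sphere in the normal representation of the stratum of $x$.

**Example 5.1.4.** For a semifree $G$-space with fixed set of codimension at least three, an isovariant structure unwinds to an equivariant Poincaré embedding of $X^G$ in $X^e$ with free compact complement. This is the setting of [KK].

### 5.2. The underlying $G$-space

**Proposition 5.2.1.** *The underlying $G$-space $X$ of an isovariant Poincaré space $\mathcal X$ is $G$-Poincaré. If $x$ has isotropy group $K$ and lies in a component of $\mathcal X^K$ of dimension $a$, then there is an equivalence of genuine $K$-spectra*
$$\omega_X(x)\otimes\mathrm{Th}(\lambda_x)\simeq\mathbb S^{-a}.$$

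*Proof.* Write $\omega=\omega_{\underline{\mathcal X}}$ and $r\colon\underline{\mathcal X}\to X$. By (P1) and Lemma 3.1.2(1), both $\kappa_r$ and the unit $\omega\to r^*r_!\omega$ are equivalences on all geometric fixed points. Hence $\omega\simeq r^*\omega_X$.

Restrict to the group $K$. Let $j\colon\underline{\mathcal Z}\to\underline{\mathcal X}$ be the inclusion of the constant $K$-category at $\mathcal X^K$, and let $v$ be the inclusion of its complement. Checking on geometric fixed points, we have $v^*j_!=0$ and $j^*j_!\simeq\mathrm{id}$. So the composite
$$v_!v^*\omega\to\omega\xrightarrow{\kappa_j}j_!\omega_{\underline{\mathcal Z}}$$
is canonically null. It is a cofibre sequence, by Lemma 3.1.2(2) applied to geometric fixed points. The projection map $v_!v^*\omega\to v_!\mathbb 1\otimes\omega$ is an equivalence too, since all $\Phi^H\omega$ are invertible.

Now evaluate at $x$. We have $(v_!\mathbb 1)(x)\simeq\Sigma^\infty_+\lambda_x$, and $\omega_{\underline{\mathcal Z}}(x)$ is the inflation of $\omega_{\mathcal X^K}(x)\simeq\mathbb S^{-a}$. This gives the formula, and shows that $\omega_X(x)$ is invertible. Every value of $\omega_X$ is the restriction of one of these to a subgroup, so $\omega_X$ is invertible. ∎

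## 6. Existence and uniqueness

We construct isovariant structures by downward induction on the orbit type. Each step is either trivial or an instance of Theorem 4.4.1.

### 6.1. Adding one orbit type

For $H\le K$ and a component $B$ of $X^H$, let $X^K_B\subseteq X^K$ be the union of the components lying over $B$. We use the same notation for $G$-categories over $X$.

**Definition 6.1.1.** A component $B$ of $X^H$ is *redundant* if there are a subgroup $K>H$ and a component $A$ of $X^K_B$ such that
$$X^{\langle K,J\rangle}_A\to X^J_B$$
is an equivalence for every $J\ge H$.

For a smooth $G$-manifold, this holds when a subgroup larger than $H$ fixes $B$ pointwise. Note that if $B$ is redundant by means of $K$, and $J\ge H$ does not contain $K$, then every component of $X^J_B$ is redundant by means of $\langle K,J\rangle$.

Let $X$ and $m$ be as in Theorem A. Enumerate the conjugacy classes of subgroups by nonincreasing order. For an initial segment $\mathcal F$, let $\mathrm{Isov}_{\mathcal F}(X)$ be the space of compact isovariant $G$-spaces $\mathcal Z$ with isotropy in $\mathcal F$, equipped with a map $|\underline{\mathcal Z}|\to X$. We require, for all $H\in\mathcal F$, that this map be an equivalence on $H$-fixed points and that (P1) and (P2) hold.

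Thus $\mathrm{Isov}_\emptyset(X)$ is a point, and the last stage is $\mathrm{Isov}(X)$. Let $\mathcal F'=\mathcal F\cup(H)$ be the next initial segment, and let $W$ be the Weyl group of $H$. Passing to the right closed subcategory with isotropy in $\mathcal F$ defines a map
$$\mathrm{Isov}_{\mathcal F'}(X)\to\mathrm{Isov}_{\mathcal F}(X).\tag{5}$$
Fix $\mathcal Z\in\mathrm{Isov}_{\mathcal F}(X)$, and let $\mathcal K$ be the cylinder of the $W$-equivariant functor $\mathcal Z^H\to X^H$.

**Lemma 6.1.2.** *Extensions of $\mathcal Z$ to an isovariant $G$-space $\mathcal X$ with isotropy in $\mathcal F'$, together with an extension of the map to $X$, correspond to functors $E\colon\mathcal K_{hW}\to\mathrm{Spc}$. Under this correspondence $\mathcal X^H\simeq\mathcal Y_E$, and $\mathcal X$ is compact if and only if $E$ is.*

*Proof.* The subcategory $\mathcal O_{\mathcal F'}\subseteq\mathcal O$ of orbits with isotropy in $\mathcal F'$ lies over $[1]$, with fibres $BW$ and $\mathcal O_{\mathcal F}$. An extension $\mathcal X$ therefore consists of a space $C_{hW}$ over $BW$ and a correspondence from it to $\mathcal Z$, mapping to the correspondence $(c,s)\mapsto\mathrm{Map}(pc,ps)$. The category of elements of the latter is $(C\times\mathcal Z^H)_{hW}$. So $\mathcal X$ is the same as a $W$-equivariant pair $(L,C)$ on $\mathcal Z^H$, and $\mathcal X^H=C\cup_L\mathcal Z^H$.

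The resulting functor $(L,C)\mapsto\mathcal X$ into $(\mathrm{Cat}_{/\mathcal O})_{\mathcal Z/}$ has a right adjoint, as in Construction 4.1.1. It sends $\mathcal D$ to the space of objects of $\mathcal D$ over $G/H$, together with the spaces of morphisms from these to the objects of $\mathcal Z$. This right adjoint preserves filtered colimits, and the unit is an equivalence. The functor thus preserves and reflects compactness. Since $\mathcal Z$ is compact, $\mathcal X$ is compact in this undercategory exactly when it is a compact $\infty$-category.

Finally, $|\underline{\mathcal X}|$ is left Kan extended from its restriction to $\mathcal O_{\mathcal F'}$, and it agrees with $|\underline{\mathcal Z}|$ on $\mathcal O_{\mathcal F}$. So an extension of the map to $X$ is a $W$-map $|\mathcal X^H|\to X^H$ under $|\mathcal Z^H|$. By Construction 4.1.1, this is a refinement of $(L,C)$ to a functor on $\mathcal K_{hW}$. Such a refinement does not affect compactness. ∎

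The fibre of (5) over $\mathcal Z$ is consequently a finite product, indexed by the $W$-orbits of components $B$ of $X^H$. The factor $\mathscr E_B$ consists of the compact $W_B$-equivariant functors $E$ on the cylinder of $\mathcal Z^H_B\to B$ for which $\mathcal Y_E$ has realisation $B$ and satisfies (P1) and (P2). Here $W_B\le W$ is the stabiliser of $B$.

**Lemma 6.1.3.** *Suppose that $B$ is redundant by means of $K$ and $A$. Then $\mathcal Z^H_B=\mathcal Z^K_A$, and $\mathscr E_B$ is contractible, consisting of the empty stratum.*

*Proof.* By induction on $\mathcal F$, the strata of $\mathcal Z$ over redundant components are empty. An object of $\mathcal Z^H_B$ with isotropy group $J$ therefore lies over a nonredundant component of $X^J_B$, which forces $K\le J$. Taking $J=K$ in Definition 6.1.1 gives $X^K_B=A$. So $\mathcal Z^H_B=\mathcal Z^K_A$.

This is a Poincaré $\infty$-category with realisation $A\simeq B$, and its links are spheres. Hence the empty functor belongs to $\mathscr E_B$.

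Conversely, let $E\in\mathscr E_B$. Then $\mathcal Y_E$ and $\mathcal Z^H_B$ are Poincaré of the same dimension, so $\mathrm{Th}(L(s))\simeq\mathbb S$ by Lemma 3.1.2(3). This forces $L(s)=\emptyset$. By (2) we get $B\simeq C\sqcup B$, so $C=\emptyset$ as well. ∎

**Lemma 6.1.4.** *Suppose that all components of $X^K_B$, for all $K>H$, have dimension at most $k$. Then $\operatorname{hdim}\mathcal Z^H_B\le k$.*

*Proof.* Call the connected components of the categories $\mathcal Z^K$, for $K\in\mathcal F$, *sheets*. They are compact, Poincaré, and right closed in $\mathcal Z^e$. The intersection of two sheets is a finite union of sheets, because $\mathcal Z^K\cap\mathcal Z^{K'}=\mathcal Z^{\langle K,K'\rangle}$.

A sheet $\mathcal Z^K_A$ which is properly contained in another sheet has smaller dimension. Indeed, by Lemma 6.1.3 we may write the larger one as $\mathcal Z^{K'}_{A'}$ with $A'$ nonredundant. The smaller one is then a component of $\mathcal Z^{\langle K,K'\rangle}$ with $\langle K,K'\rangle>K'$, so the gap hypothesis applies.

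We show that a union of sheets of dimension at most $k$ has homotopy dimension at most $k$, by induction on $k$ and then on the number of sheets. We may assume that none of the sheets is contained in another. The last sheet then meets the union of the others in a union of sheets of dimension at most $k-1$. Lemma 3.2.2(2) and (3) complete the induction. Since $\mathcal Z^H_B$ is such a union, the lemma follows. ∎

**Lemma 6.1.5.** *If $B$ is nonredundant, then $\mathscr E_B$ is the space of $W_B$-equivariant Poincaré complements of $\mathcal Z^H_B\to B$.*

*Proof.* Suppose that $\mathcal Y=\mathcal Y_E$ is Poincaré with realisation $B$. We must show that (P2) holds if and only if all $L(s)$ are simply connected. Condition (P2) is automatic for objects of $C$.

Let $s\in\mathcal Z^H_B$ have isotropy group $K$ and lie over the component $A$ of $X^K$. By Lemma 3.1.2(3), the link $\lambda^H_s$ has the homology of a sphere of dimension $\dim B-\dim A-1\ge2$. So it is a sphere exactly when it is simply connected.

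Extend $L$ to $\mathcal Y$ by $L(y)=|C_{/y}|$, which is contractible for $y\in C$. Transitivity of Kan extensions gives
$$L(s)\simeq\operatorname*{colim}_{y\to s}L(y)\longrightarrow\operatorname*{colim}_{y\to s}*=\lambda^H_s,$$
where $y$ runs over the objects of $\mathcal Y$ with isotropy group smaller than $K$. If all these $L(y)$ are simply connected, the displayed map is $2$-connected. In that case $L(s)$ is simply connected if and only if $\lambda_s^H$ is. Both implications now follow by induction on the order of $K$. ∎

### 6.2. Proofs of the main theorems

*Proof of Theorem A.* It suffices to show that all fibres of (5) are $m$-connected, that is, that each $\mathscr E_B$ is $m$-connected. For redundant $B$ this is Lemma 6.1.3, so let $B$ be nonredundant.

The spaces $X^K_B$, for $K/H\le W_B$, form a summand $\underline B$ of the $W_B$-space $X^H$. Thus $\underline B$ is a $W_B$-Poincaré space. The categories $\mathcal Z^K_B$ form a $W_B$-category over it. This is compact, since taking fixed points, restricting to subgroups and passing to summands all preserve compactness.

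If $\mathcal Z^H_B$ is empty, then $W_B$ acts freely on the compact $W_B$-space $\underline B$. So $B_{hW_B}$ is compact, and $C=B$ is the unique Poincaré complement.

Otherwise, let $k$ be the largest dimension of a component of some $X^K_B$ with $K>H$, and put $d=\dim B$. The first hypothesis of Theorem 4.4.1 holds because $\mathcal Z\in\mathrm{Isov}_{\mathcal F}(X)$. The second holds by Lemma 6.1.4 and the gap hypothesis. By that theorem and Lemma 6.1.5, the space $\mathscr E_B$ is $(d-2k-3)$-connected, and $d-2k-3\ge m$. ∎

*Proof of Theorem B.* Suppose that $X\times S^{n\bar\rho}$ underlies an isovariant Poincaré space. By Proposition 5.2.1, the object $\omega_X\boxtimes\omega_{S^{n\bar\rho}}$ is invertible. Restricting it to $X\times\{0\}$ shows that $\omega_X$ is invertible.

Conversely, if $X$ is $G$-Poincaré, then so is $X\times S^{n\bar\rho}$. We have $\dim\bar\rho^H=[G:H]-1$. For $H<K$ this gives
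$$\dim\bar\rho^H-2\dim\bar\rho^K=[G:H]-2[G:K]+1\ge1.$$
Components $A$ and $B$ of the $K$-fixed and $H$-fixed sets of the product therefore satisfy $\dim B-2\dim A\ge n-2D$. For $n\ge2D+3$, Theorem A applies with $m=n-2D-3$. ∎

We end with the consequence for isovariant equivalences. By Example 5.1.3, it applies in particular to the isovariant homotopy types of closed smooth $G$-manifolds.

**Corollary 6.2.1.** *Let $\mathcal X$ and $\mathcal X'$ be isovariant Poincaré spaces with underlying $G$-spaces $X$ and $X'$. Suppose that $X'$ satisfies the hypothesis of Theorem A for some $m\ge0$. Then the map from the space of equivalences $\mathcal X\simeq\mathcal X'$ over $\mathcal O$ to the space of $G$-equivalences $X\simeq X'$ is $m$-connected.*

*Proof.* The fibre over an equivalence $f$ is the space of paths from $(\mathcal X,f)$ to $(\mathcal X',\mathrm{id})$ in $\mathrm{Isov}(X')$. It is $(m-1)$-connected by Theorem A. ∎

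## References

[BHKK] A. Bianchi, K. Hilman, D. Kirstein and C. Kremer, *Poincaré duality pairs of ∞-categories*, arXiv preprint, October 2025.

[BQ] W. Browder and F. Quinn, *A surgery theory for G-manifolds and stratified sets*, in Manifolds, Tokyo 1973, University of Tokyo Press, 1975.

[Cno] B. Cnossen, *Twisted ambidexterity in equivariant homotopy theory*, arXiv:2303.00736.

[CW] S. Costenoble and S. Waner, *The equivariant Spivak normal bundle and equivariant surgery*, Michigan Math. J. 39 (1992).

[DL] J. Davis and W. Lück, *On Nielsen realization and manifold models*, Trans. Amer. Math. Soc. 377 (2024).

[HKK] K. Hilman, D. Kirstein and C. Kremer, *Parametrised Poincaré duality and equivariant fixed points methods*, arXiv:2405.17641.

[HPT] P. Haine, M. Porta and J.-B. Teyssier, *Exodromy beyond conicality*, arXiv preprint, 2024.

[Ill] S. Illman, *Smooth equivariant triangulations of G-manifolds for G a finite group*, Math. Ann. 233 (1978).

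[KK] D. Kirstein and C. Kremer, *Semifree isovariant Poincaré spaces and the gap condition*, arXiv:2510.23318.

[Kle] J. R. Klein, *Poincaré duality embeddings and fiberwise homotopy theory*, Topology 38 (1999).

[Kre] C. Kremer, *On the Nielsen realisation problem for cyclic groups of prime order*, arXiv:2608.30620.

[KW] J. R. Klein and E. B. Williams, *Homotopical intersection theory I*, Geom. Topol. 11 (2007).

[Lüc] W. Lück, *On Brown's problem, Poincaré models for the classifying spaces for proper actions and Nielsen realization*, arXiv preprint, 2022.

[Lur] J. Lurie, *Higher topos theory*, Princeton University Press, 2009.

[Sch] R. Schultz, *Isovariant mappings of degree 1 and the Gap Hypothesis*, Algebr. Geom. Topol. 6 (2006).

[Ste] D. Stevenson, *Model structures for correspondences and bifibrations*, arXiv preprint, 2018.

[Wal] C. T. C. Wall, *Finiteness conditions for CW-complexes*, Ann. of Math. 81 (1965).

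[Wei] S. Weinberger, *The topological classification of stratified spaces*, University of Chicago Press, 1994.

[Yea] S. Yeakel, *An isovariant Elmendorf's theorem*, Doc. Math. 27 (2022).
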